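\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Fo}{\operatorname{FPP}_1}
\newcommand{\Fl}{\operatorname{FPP}_\lambda}

\begin{document}

\title{A short proof of coexistence for competing first passage percolation on hyperbolic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In first passage percolation in a hostile environment, a process $\Fo$ grows from the origin at rate $1$ and wakes up seeds, scattered with density $\mu$, from which a competitor $\Fl$ grows at rate $\lambda$. Candellero and Stauffer proved that on a vertex transitive, hyperbolic, non-amenable graph the two coexist with positive probability, for any $\lambda>0$ and all small enough $\mu$. We give a short proof of this result and of the two survival theorems behind it. Wherever the seeds lie, the path along which a vertex is reached is a quasi-geodesic for the passage times, and both theorems follow from a local form of the Morse lemma. The argument also removes the assumption of transitivity.
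\end{abstract}

\section{Introduction}

\emph{First passage percolation in a hostile environment} (FPPHE) is a model of competing growth due to Sidoravicius and Stauffer~\cite{SS}. It takes place on an infinite connected graph $G$ with an origin $o$, and has two parameters, $\lambda>0$ and $\mu\in(0,1)$. Each vertex other than $o$ independently holds a dormant \emph{seed} with probability $\mu$. A process $\Fo$ starts at $o$ and crosses edges at rate $1$. A seed wakes up when it is first reached, and becomes a source of a second process $\Fl$, which crosses edges at rate $\lambda$ and can wake up further seeds. Seeds belong to $\Fl$, and every other vertex belongs forever to the process that reaches it first.

A process \emph{survives} if the set of vertices that it eventually owns has an infinite connected component. The two processes \emph{coexist} if both survive. The usual comparison arguments are not available here, because the survival probability of $\Fo$ need not be monotone in $\mu$~\cite{CS2}.

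Candellero and Stauffer~\cite{CS} established coexistence on vertex transitive, hyperbolic, non-amenable graphs. Their proof combines a multiscale analysis of cylinders for $\Fo$ with an iterated construction of growing balls for $\Fl$. The purpose of this paper is to replace both with one short argument.

\subsection{Our results}

Definitions are recalled in Section~\ref{sec:prelim}. We regard the origin as part of $G$, so constants that depend on $G$ may depend on $o$. The first result is \cite[Theorem~1.1]{CS}, with the survival probability made explicit.

\begin{Theorem}[Survival of $\Fo$]\label{thm:one}
Suppose that $G$ has bounded degree and is hyperbolic and non-amenable. Given $\lambda>0$ and $\varepsilon\in(0,1/2]$, there exists $\mu_0=\mu_0(G,\lambda,\varepsilon)>0$ such that $\P[\Fo\text{ survives}]\geq 1-\varepsilon$ for every $\mu\in(0,\mu_0)$.
\end{Theorem}

The second result extends the corresponding theorem of~\cite{CS}, where $G$ is assumed to be vertex transitive.

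\begin{Theorem}[Survival of $\Fl$]\label{thm:lambda}
Suppose that $G$ has bounded degree and is hyperbolic, and let $\lambda>0$ and $\mu\in(0,1)$. Then $\Fl$ survives almost surely. More precisely, for each fixed geodesic ray from $o$, almost surely all but finitely many of its vertices belong to $\Fl$.
\end{Theorem}

Together they give the main result of~\cite{CS}, again without transitivity.

\begin{Corollary}[Coexistence]
Suppose that $G$ has bounded degree and is hyperbolic and non-amenable. For every $\lambda>0$, the probability that $\Fo$ and $\Fl$ coexist tends to $1$ as $\mu\downarrow0$. In particular, it is positive for all small enough $\mu$.
\end{Corollary}

The only substantial result that we quote is the tree embedding theorem of Benjamini and Schramm~\cite{BS}. It is also an input in~\cite{CS}, and it is needed only for Theorem~\ref{thm:one}.

\subsection{Related processes and earlier work}

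On $\Z^d$ with $d\geq2$, if $\lambda<1$ and $\mu$ is small, then with positive probability $\Fo$ survives and $\Fl$ does not~\cite{SS}. Theorem~\ref{thm:lambda} excludes this on hyperbolic graphs. Finn and Stauffer~\cite{FS} found a coexistence phase on $\Z^d$ for $d\geq3$. For the two-type Richardson model, in which each process has a single source, a recent preprint of Amir, Elboim and Kozma~\cite{AEK} rules out coexistence on $\Z^2$ at unequal rates. That hyperbolicity lets a slower competitor survive was observed by Benjamini~\cite{B} in a deterministic model.

The closest work in method, apart from~\cite{CS}, is that of Benjamini and Tessera~\cite{BT} on first passage percolation with one type. They bound the passage times of all paths of length $n$ within distance $n$ of a base point, and deduce that optimal paths between the two ends of a Morse geodesic pass near that point. Our good vertices and Lemma~\ref{lem:track}(i) adapt this idea to the competition. From~\cite{CS} we take the plan of searching an embedded tree for a ray with typical passage times at all scales, the device of charging a defect to a distant ancestor in that tree, and the use of a ball of seeds as a barrier. The geometric estimate in Appendix~\ref{app} is classical in substance, and its sources are given there.

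\subsection{Ideas of the proofs}

Every vertex $y$ is reached along a path from $o$, its \emph{ancestral path}, and $y$ belongs to $\Fo$ exactly when this path contains no seed. The two speeds differ by a factor $K=\max\{\lambda,1/\lambda\}$, so every segment of an ancestral path is within a factor $K$ of being fastest. This is all that we use about the competition, and it holds for every configuration of seeds.

We call a vertex good if the passage times around it are typical at every scale. An ancestral path then makes only $O(r)$ visits to the ball of radius $r$ around a good vertex. By hyperbolicity, it must come within a bounded distance of every good vertex on a geodesic from $o$ to $y$. Goodness does not involve the seeds, so we never have to follow the race between the two processes.

\paragraph{Proof idea of Theorem~\ref{thm:one}.}
An embedded binary tree is likely to contain a ray of good vertices with no seed nearby. The ancestral paths of these vertices stay close to the ray, so they contain no seed.

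\paragraph{Proof idea of Theorem~\ref{thm:lambda}.}
A fixed geodesic ray is likely to contain infinitely many good vertices. By independence, one of them is the centre of a ball full of seeds. The ancestral path of every later vertex of the ray enters this ball.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} contains the geometric tools and the construction of the process. Section~\ref{sec:good} studies good vertices, and Section~\ref{sec:paths} finds a ray of them. The two theorems are proved in Sections~\ref{sec:one} and~\ref{sec:lambda}, followed by some remarks in Section~\ref{sec:remarks}. Appendix~\ref{app} proves the local Morse lemma.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is infinite and connected, and all its degrees are smaller than $\Delta$. We write $d$ for the graph distance and $B(x,r)$ for the closed ball of radius $r$ around $x$. Radii are always positive integers, and $|B(x,r)|\leq\Delta^r$. The word \emph{geodesic} always refers to $d$.

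\subsection{Hyperbolic and non-amenable graphs}

The graph $G$ is \emph{hyperbolic} if there is $\delta\geq1$ such that, in every geodesic triangle, each vertex of one side is within distance $\delta$ of one of the other two sides. It is \emph{non-amenable} if there is $h>0$ such that every finite set $S$ of vertices has at least $h|S|$ elements with a neighbour outside $S$.

Hyperbolicity enters only through the following form of the Morse lemma, whose hypothesis concerns balls around a single vertex. The proof is in Appendix~\ref{app}.

\begin{Proposition}\label{prop:morse}
Let $G$ be hyperbolic. For each integer $L\geq1$ there is an integer $D(L)\geq1$, depending only on $L$ and $\delta$, with the following property. Let $z_0,\dots,z_n$ be vertices with $d(z_i,z_{i+1})\leq L$ for all $i<n$, and let $x$ lie on a geodesic from $z_0$ to $z_n$. If
\[
\#\{i: z_i\in B(x,r)\}\leq Lr\qquad\text{for all }r\geq1,
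\]
then $z_i\in B(x,D(L))$ for some $i$.
\end{Proposition}

\paragraph{Embedding a tree.}
Let $\T$ be the infinite rooted tree in which every vertex has two children, and let $\varnothing$ be its root. Non-amenability enters only through the next theorem.

\begin{Theorem}[{\cite[Theorem 1.5]{BS}}]\label{thm:BS}
If $G$ is non-amenable and has bounded degree, then there are a map $f:\T\to V(G)$ and an integer $\alpha\geq1$ such that
\begin{equation}\label{eq:bilip}
\alpha^{-1}d_\T(u,v)\leq d(f(u),f(v))\leq\alpha\, d_\T(u,v)\qquad\text{for all }u,v\in\T.
\end{equation}
\end{Theorem}

We may assume that $f(\varnothing)=o$. Indeed, $f$ is injective, so after restricting it to the subtree below a suitable child of the root we may assume that its image avoids $o$. Now move the image of the root to $o$, a distance $c$ say. Distances between distinct image points are at least $1$ both before and after the move, and change by at most $c$. Hence \eqref{eq:bilip} holds with $(1+c)\alpha$ in place of $\alpha$.

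\subsection{Construction of FPPHE and ancestral paths}

We use the construction of~\cite{CS}. Let $\{t_e\}_{e\in E(G)}$ be independent exponential variables of mean $1$, independent of the seeds. The \emph{passage time} $T(\gamma)$ of a path $\gamma$ is the sum of $t_e$ over its edges.

Each vertex $v$ is reached at a time $\tau(v)$ and then receives a type $s(v)\in\{1,\lambda\}$, which is also its speed. (When $\lambda=1$ the two types are still regarded as distinct.) The origin has type $1$ and $\tau(o)=0$. A vertex $v$ makes an attempt on each neighbour $w$ at time $\tau(v)+t_{\{v,w\}}/s(v)$. A vertex $w\neq o$ is reached at the first attempt on it, and the vertex making that attempt is its \emph{parent}. It has type $\lambda$ if it is a seed, and the type of its parent otherwise. The vertices of types $1$ and $\lambda$ form $\Fo$ and $\Fl$.

Almost surely there are no ties. There is also no explosion, since the probability that some self-avoiding path of $n$ edges from $o$ has passage time at most $t$ is bounded by $\Delta^nt^n/n!$, which tends to $0$. Thus every vertex is reached, and for all neighbours $v,w$,
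\begin{equation}\label{eq:edge}
\tau(w)-\tau(v)\leq t_{\{v,w\}}/s(v),\qquad\text{with equality if $v$ is the parent of $w$.}
\end{equation}

Following parents back from $y$ gives a self-avoiding path $\pi(y)$ from $o$ to $y$, the \emph{ancestral path} of $y$. If $\pi(y)$ contains a seed, then $y$ belongs to $\Fl$. Otherwise all of $\pi(y)$ belongs to $\Fo$. By an \emph{ancestral segment} we mean a subpath of an ancestral path.

\begin{Lemma}\label{lem:quasi}
Let $K=\max\{\lambda,1/\lambda\}$. If $\sigma$ is an ancestral segment and $\gamma$ is any path with the same endpoints, then $T(\sigma)\leq K\,T(\gamma)$.
\end{Lemma}

\begin{proof}
Let $\sigma$ run from $u$ to $v$. Summing \eqref{eq:edge} along $\sigma$ and along $\gamma$ gives
\[
\frac{T(\sigma)}{\max\{1,\lambda\}}\leq\tau(v)-\tau(u)\leq\frac{T(\gamma)}{\min\{1,\lambda\}}.\qedhere
\]
\end{proof}

\section{Good vertices}\label{sec:good}

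Fix a constant $C>1$, to be chosen later, and put
\begin{equation}\label{eq:constants}
\eta=\Delta^2\Bigl(\frac{e}{1+C}+2e^{-C/2}\Bigr),\qquad L=\lfloor 2KC^2\rfloor+1.
\end{equation}
Note that $\eta\to0$ as $C\to\infty$.

\begin{Definition}[Good vertices]
Let $\mathcal E(x,r)$ be the event that some self-avoiding path with $r$ edges, starting in $B(x,r)$, has passage time outside $[r/C,\,Cr]$. The vertex $x$ is \emph{good} if $\mathcal E(x,r)$ occurs for no $r\geq1$.
\end{Definition}

The event $\mathcal E(x,r)$ depends only on the passage times of the edges inside $B(x,2r)$.

\begin{Lemma}\label{lem:prob}
For all $x$ and $r$ we have $\P[\mathcal E(x,r)]\leq\eta^r$.
\end{Lemma}

\begin{proof}
There are at most $\Delta^{2r}$ paths to consider. For each such path $\gamma$, Markov's inequality gives
\[
\P[T(\gamma)<r/C]\leq e^{r}\,\E e^{-CT(\gamma)}=\Bigl(\frac e{1+C}\Bigr)^r,
\qquad
\P[T(\gamma)>Cr]\leq e^{-Cr/2}\,\E e^{T(\gamma)/2}=\bigl(2e^{-C/2}\bigr)^r.
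\]
Take a union bound and use $a^r+b^r\leq(a+b)^r$.
\end{proof}

The rest of this section is deterministic. For an integer $M\geq1$, call a vertex $x$ \emph{$M$-tight} if, for every $r\geq1$, each ancestral segment with both endpoints in $B(x,r)$ has at most $Mr$ vertices.

\begin{Lemma}\label{lem:tight}
Every good vertex is $L$-tight, whatever the configuration of seeds.
\end{Lemma}

\begin{proof}
Let $x$ be good, and let $\sigma$ be an ancestral segment with endpoints in $B(x,r)$. A geodesic of length $\ell\leq r$ from $x$ has passage time at most $C\ell\leq Cr$. Joining the endpoints of $\sigma$ through $x$ and applying Lemma~\ref{lem:quasi}, we get $T(\sigma)\leq2KCr$.

If $\sigma$ had more than $Lr$ vertices, its first $Lr$ edges would form a self-avoiding path starting in $B(x,Lr)$. Since $\mathcal E(x,Lr)$ does not occur, this would give $T(\sigma)\geq Lr/C>2KCr$, a contradiction.
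\end{proof}

\begin{Lemma}\label{lem:track}
Let $G$ be hyperbolic, let $\gamma$ be a geodesic from $o$ to $y$, and write $D=D(M)$.
\begin{itemize}
\item[(i)] If $x\in\gamma$ is $M$-tight, then $\pi(y)$ meets $B(x,D)$.
\item[(ii)] If all vertices of $\gamma$ are $M$-tight, then every vertex of $\pi(y)$ is within distance $(M+1)(D+1)$ of $\gamma$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) All visits of $\pi(y)$ to $B(x,r)$ lie on the segment between the first and the last of them, so there are at most $Mr$ visits. Apply Proposition~\ref{prop:morse}.

(ii) Let $w\in\pi(y)$, and split $\pi(y)$ into the part $\pi^-$ from $o$ to $w$ and the part $\pi^+$ from $w$ to $y$. Let $x$ be the last vertex of $\gamma$ within distance $D$ of $\pi^-$. It exists because $o\in\pi^-$. Either $x=y\in\pi^+$, or, by (i), the next vertex of $\gamma$ is within distance $D$ of $\pi^+$. In both cases $\pi^-$ and $\pi^+$ both meet $B(x,D+1)$, so $w$ lies on an ancestral segment with endpoints in this ball. That segment has at most $M(D+1)$ vertices, whence $d(w,x)\leq(M+1)(D+1)$.
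\end{proof}

\section{Existence of a good ray in $\T$}\label{sec:paths}

In this section $G$ is non-amenable, and $f$ satisfies \eqref{eq:bilip} with $f(\varnothing)=o$. Given $\varepsilon\in(0,1/2]$, choose $C$ so large that
\begin{equation}\label{eq:C}
4\sum_{r\geq1}(4^\alpha\eta)^r\leq\frac\varepsilon2.
\end{equation}

\begin{Proposition}\label{prop:ray}
Let $R\geq1$ be an integer and let $\mu<(\eta/\Delta)^R$. With probability at least $1-\varepsilon$ there is a ray $\varnothing=v_0,v_1,v_2,\dots$ in $\T$ such that, for all $i$, the vertex $f(v_i)$ is good and $B(f(v_i),R)$ contains no seed.
\end{Proposition}

\begin{proof}
For $v\in\T$ and $r\geq1$, call the pair $(v,r)$ \emph{bad} if $\mathcal E(f(v),r)$ occurs, or if $r=R$ and $B(f(v),R)$ contains a seed. This event is determined by the passage times and seeds inside $B(f(v),2r)$. Its probability is at most $2\eta^r$, by Lemma~\ref{lem:prob} and the bound $\Delta^R\mu\leq\eta^R$.

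\emph{Charge} the pair $(v,r)$ to the ancestor of $v$ that lies $2\alpha r$ generations above $v$, or to the root if there is no such ancestor. Call $u\in\T$ \emph{closed} if some bad pair is charged to it, and \emph{open} otherwise. If $v$ lies on a ray from the root, then every pair $(v,r)$ is charged to a vertex of that ray. It therefore suffices to find a ray of open vertices from the root. For each $r$, at most $2\cdot4^{\alpha r}$ pairs $(v,r)$ are charged to a given $u$, so \eqref{eq:C} gives
\[
\P[u\text{ is closed}]\leq\varepsilon/2.
\]

Let $u'$ and $u''$ be the children of $u$. Suppose that $(v',r')$ is charged to a vertex in the subtree rooted at $u'$, and $(v'',r'')$ to a vertex in the subtree rooted at $u''$. Then $d_\T(v',v'')>2\alpha r'+2\alpha r''$, so by \eqref{eq:bilip} the balls $B(f(v'),2r')$ and $B(f(v''),2r'')$ are disjoint. Hence the configurations of open vertices in the two subtrees are independent.

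Let $q_n(u)$ be the probability that there is no descending path of $n$ open vertices starting at $u$. We have shown that
\[
q_1(u)\leq\varepsilon/2,\qquad q_{n+1}(u)\leq\varepsilon/2+q_n(u')\,q_n(u'').
\]
Since $\varepsilon^2\leq\varepsilon/2$, induction gives $q_n(u)\leq\varepsilon$ for all $n$ and $u$. Thus, with probability at least $1-\varepsilon$, there are arbitrarily long open paths descending from the root. K\"onig's lemma then gives an open ray.
\end{proof}

\section{Survival of $\Fo$ (Proof of Theorem~\ref{thm:one})}\label{sec:one}

Take $f$, $\alpha$ and $C$ as in Section~\ref{sec:paths}, and $\eta$ and $L$ as in \eqref{eq:constants}. Define, in this order,
\[
H=D(3\alpha),\qquad M=(H+1)L,\qquad R=H+(M+1)(D(M)+1),\qquad\mu_0=(\eta/\Delta)^R.
\]
Let $\mu<\mu_0$. With probability at least $1-\varepsilon$ there is a ray as in Proposition~\ref{prop:ray}. On this event write $z_i=f(v_i)$, fix $n$, and let $\gamma$ be a geodesic from $z_0=o$ to $z_n$.

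By \eqref{eq:bilip}, consecutive $z_i$ are at distance at most $\alpha$, and any ball of radius $r$ contains at most $2\alpha r+1\leq3\alpha r$ of them. Proposition~\ref{prop:morse} shows that each $x\in\gamma$ is within distance $H$ of some $z_i$. This $z_i$ is $L$-tight by Lemma~\ref{lem:tight}, and $B(x,r)\subseteq B(z_i,(H+1)r)$ for all $r\geq1$. Hence every $x\in\gamma$ is $M$-tight.

By Lemma~\ref{lem:track}(ii), every vertex of $\pi(z_n)$ is within distance $R-H$ of $\gamma$, and so within distance $R$ of some $z_i$. Therefore $\pi(z_n)$ contains no seed and belongs to $\Fo$. The union of the paths $\pi(z_n)$ over all $n$ is infinite and connected, so $\Fo$ survives.\qed

\section{Survival of $\Fl$ (Proof of Theorem~\ref{thm:lambda})}\label{sec:lambda}

Geodesic rays from $o$ exist by K\"onig's lemma. Fix one, say $o=x_0,x_1,x_2,\dots$, and let $\mathcal S$ be the event that all but finitely many $x_n$ belong to $\Fl$. On $\mathcal S$ the process $\Fl$ survives, so it suffices to prove that $\P[\mathcal S]=1$.

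Take any $C$ for which $\eta\leq1/2$, and let $D=D(L)$. Let $I$ be the set of positive multiples of $2D+1$. The balls $B(x_k,D)$, $k\in I$, are pairwise disjoint and do not contain $o$. Let $\mathcal A$ be the event that $x_k$ is good for infinitely many $k\in I$. By Lemma~\ref{lem:prob}, each vertex is good with probability at least $1-\sum_{r\geq1}\eta^r\geq1-2\eta$. Fatou's lemma then gives $\P[\mathcal A]\geq1-2\eta$.

Condition on the passage times, and suppose that $\mathcal A$ occurs. This determines which vertices are good and does not affect the law of the seeds. The balls $B(x_k,D)$, $k\in I$, consist entirely of seeds independently of one another, each with probability at least $\mu^{\Delta^D}>0$. So almost surely there is a good $x_k$ such that $B(x_k,D)$ consists entirely of seeds.

For every $n\geq k$, the vertex $x_k$ lies on a geodesic from $o$ to $x_n$. By Lemmas~\ref{lem:tight} and~\ref{lem:track}(i), the path $\pi(x_n)$ meets $B(x_k,D)$, so $x_n$ belongs to $\Fl$. This shows that $\P[\mathcal S]\geq\P[\mathcal A]\geq1-2\eta$. The event $\mathcal S$ does not depend on $C$, and letting $C\to\infty$ completes the proof.\qed

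\section{Concluding remarks}\label{sec:remarks}

The proof of Theorem~\ref{thm:lambda} shows that infinitely many ancestral paths pass through one finite ball of seeds. Hence almost surely a single seed has infinitely many descendants.

Theorem~\ref{thm:one} holds, with the same proof, on every hyperbolic graph of bounded degree that admits a map $f$ as in \eqref{eq:bilip}, even if the graph is amenable. In both theorems the exponential law may be replaced by any continuous law on $(0,\infty)$ with a finite exponential moment. This is enough to exclude ties and explosion, and to obtain Lemma~\ref{lem:prob} with some $\eta$ that tends to $0$ as $C\to\infty$.

Candellero and Stauffer~\cite{CS} ask what happens on general non-amenable graphs. Our argument does not answer this, since without hyperbolicity Lemma~\ref{lem:quasi} no longer confines ancestral paths to the vicinity of geodesics.

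\appendix
\section{Proof of Proposition~\ref{prop:morse}}\label{app}

We use Frink's chain argument~\cite{F}, in the way it is used to construct visual metrics on the boundary of a hyperbolic space (see \cite[Chapter III.H]{BH}). Summing a decaying weight along a path that stays far from a base point is familiar from Karlsson's work on the Floyd boundary~\cite{K}.

If $n=0$ then $x=z_0$, so assume that $n\geq1$. Put $\theta=2^{-1/(2\delta)}$, and for vertices $a,b$ define
\[
m(a,b)=\max\bigl\{\theta^{d(x,u)}: u\text{ lies on a geodesic from $a$ to $b$}\bigr\}.
\]
By two applications of hyperbolicity, each side of a geodesic quadrilateral lies within distance $2\delta$ of the union of the other three. As $\theta^{-2\delta}=2$, it follows that for all vertices $a,b,c,c'$,
\begin{equation}\label{eq:quad}
m(a,b)\leq2\max\{m(a,c),\,m(c,c'),\,m(c',b)\}.
\end{equation}

We claim that every sequence of vertices $z_0,\dots,z_n$ with $n\geq1$ satisfies
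\begin{equation}\label{eq:chain}
m(z_0,z_n)\leq2S,\qquad\text{where }S=\sum_{i=0}^{n-1}m(z_i,z_{i+1}).
\end{equation}
We argue by induction on $n$, the case $n=1$ being clear. Let $k\leq n-1$ be the largest index such that the terms of $S$ with $i<k$ add up to at most $S/2$. Then the terms with $i>k$ also add up to at most $S/2$. We have $m(z_0,z_k)\leq S$. This follows from the induction hypothesis if $k\geq1$, and from $m(z_0,z_0)\leq m(z_0,z_1)$ if $k=0$. In the same way $m(z_{k+1},z_n)\leq S$. Since also $m(z_k,z_{k+1})\leq S$, inequality \eqref{eq:quad} gives \eqref{eq:chain}.

For the sequence in the proposition, $m(z_0,z_n)=1$, because $x$ lies on a geodesic from $z_0$ to $z_n$. Moreover $m(z_i,z_{i+1})\leq\theta^{d(x,z_i)-L}$, because $d(z_i,z_{i+1})\leq L$. If no $z_i$ lies in $B(x,D)$, then \eqref{eq:chain} and the bound on the number of $z_i$ in each ball give
\[
1\leq2\theta^{-L}\sum_{i=0}^{n-1}\theta^{d(x,z_i)}\leq2\theta^{-L}\sum_{r>D}Lr\,\theta^r.
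\]
The right-hand side depends only on $D$, $L$ and $\delta$, and tends to $0$ as $D\to\infty$. Take $D(L)$ to be any positive integer $D$ for which it is smaller than $1$.\qed

\end{document}
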